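\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\re}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator*{\slim}{s-lim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\renewcommand{\theass}{\Alph{ass}}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

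\title{Long-range Scattering Matrix under a Dini Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the scattering matrix of a Schr\"odinger-type operator is a Fourier
integral operator associated with the classical scattering map whenever the long-range
perturbation satisfies a Dini condition. No power decay is needed, and the condition is
sharp. We also determine the essential spectrum of the scattering matrix and, under power
decay, construct its logarithm modulo smoothing operators.
\end{abstract}

\maketitle

\section{Introduction}

We study the scattering matrix of
\[
H=H_0+V+V_1,\qquad H_0=p_0(D_x),\quad V=V^W(x,D_x),
\]
on $L^2(\re^d)$, $d\geq2$. The Weyl operator $V$ is a long-range perturbation, and $V_1$
allows for local singularities. We put $n=d-1$ and use H\"ormander's classes
$S(\cdot,g)$ for the metric $g=dx^2/\jap{x}^2+d\xi^2$.

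\begin{ass}\label{A}
$p_0$ is real, and for some $m>0$ it satisfies
$|\pa_\xi^\alpha p_0|\leq C_\alpha\jap{\xi}^{m-|\alpha|}$ for all $\alpha$, and
$|p_0|\geq c\jap{\xi}^m-C$ with $c>0$.
\end{ass}

We call $\ep:[1,\infty)\to(0,\infty)$ a \emph{rate} if it is nonincreasing and tends to
zero, and $r^\nu\ep(r)$ is nondecreasing for some $\nu\in(0,1)$.

\begin{ass}\label{B}
$V(x,\xi)$ is real, and there is a rate $\ep$ satisfying the Dini condition
\begin{equation}\label{dini}
\delta(r):=\int_r^\infty\ep(r')\frac{dr'}{r'}<\infty
\end{equation}
such that
\[
V\in S\bigl(\delta(\jap{x})\jap{\xi}^m,g\bigr),\qquad
\pa_xV\in S\bigl(\ep(\jap{x})\jap{x}^{-1}\jap{\xi}^m,g\bigr).
\]
\end{ass}

\begin{ass}\label{C}
$V_1$ is symmetric, $\jap{x}^NV_1\jap{x}^N$ is bounded from $H^m(\re^d)$ to $L^2(\re^d)$
for every $N$, and $H$ is self-adjoint with domain $H^m(\re^d)$.
\end{ass}

We fix a compact interval $I$ with nonempty interior in the range of $p_0$.

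\begin{ass}\label{D}
The velocity $v(\xi)=\pa_\xi p_0(\xi)$ does not vanish on $p_0^{-1}(I)$.
\end{ass}

\begin{rem}
The setting of Nakamura \cite{N22} is $\ep(r)=r^{-\mu}$, $0<\mu<1$, and $V_1=0$.
Assumption~\ref{B} also admits potentials which for large $|x|$ equal
$b(x/|x|)(\log|x|)^{-\gamma}$, with $b$ smooth and $\gamma>1$, or $1/\log\log|x|$, or the
reciprocal of any higher iterate of the logarithm.
\end{rem}

Let $\chi\in C^\infty(\re;[0,1])$ vanish on $(-\infty,1]$ and equal $1$ on $[2,\infty)$.
For a large constant $R$, put $V_R=\chi(|x|/R)V$ and $p=p_0+V_R$. Let $\phi(t,\xi)$ solve
\begin{equation}\label{HJ}
\pa_t\phi=p(\pa_\xi\phi,\xi),\qquad\phi(0,\xi)=0,
\end{equation}
for $\xi$ near $p_0^{-1}(I)$ (Lemma~\ref{lem-phi}). The modified wave operators are
\begin{equation}\label{W}
W_\pm=\slim_{t\to\pm\infty}e^{itH}e^{-i\phi(t,D_x)}1_I(H_0).
\end{equation}
In the setting of \cite{N22} they coincide with the wave operators used there
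(Remark~\ref{rem-same}). The scattering matrix $S(\la)$ is the fiber of $W_+^*W_-$ over the
energy surface $\Sigma_\la=p_0^{-1}(\la)$. The flow of $v/|v|^2$ identifies all the
$\Sigma_\la$, $\la\in I$, with one compact $n$-dimensional manifold $\Sigma$. We let
$S(\la)$ act on half-densities, so that the norm in any chart is the Lebesgue $L^2$-norm.
The classical scattering map $\kappa_\la:T^*\Sigma\to T^*\Sigma$ sends the incoming impact
parameter and momentum of an orbit of $p$ to the outgoing ones; see
Subsection~\ref{sub-ip}.

\begin{thm}\label{thm-main}
Suppose Assumptions~\ref{A}--\ref{D}, and let $R$ be sufficiently large.

{\rm(i)} The limits \eqref{W} exist, and $\Ran W_\pm=1_I(H)\cH_c(H)$, where $\cH_c(H)$ is
the continuous subspace. The scattering matrix has a strongly continuous unitary version on
all of $I$, and its kernel is smooth off the diagonal.

{\rm(ii)} Let $\cK$ be a compact subset of a chart of $\Sigma$. There are smooth functions
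$\psi=\psi_\la(y,\eta)$ and $a=a_\la(y,\eta)$, with $\psi$ real, such that
\begin{equation}\label{FIO}
S(\la)f(\eta)=(2\pi)^{-n}\iint e^{-i\psi(y,\eta)+iy\cdot\zeta}\,
|\det\pa_y\pa_\eta\psi|^{1/2}\,a(y,\eta)f(\zeta)\,d\zeta\,dy
\end{equation}
for every $\la\in I$, $\eta\in\cK$ and smooth $f$ supported in $\cK$. For large $|y|$ and
$\eta\in\cK$, the phase generates the scattering map:
$\kappa_\la(y,\pa_y\psi)=(\pa_\eta\psi,\eta)$. For all $l,\alpha,\beta$,
\begin{align}
|\pa_\la^l\pa_y^\alpha\pa_\eta^\beta(\psi-y\cdot\eta)|
&\leq C_{l\alpha\beta}\,\delta(\jap{y})\jap{y}^{1-|\alpha|},\label{est-psi}\\
|\pa_\la^l\pa_y^\alpha\pa_\eta^\beta(a-1)|
&\leq C_{l\alpha\beta}\,\delta(\jap{y})\jap{y}^{-1-|\alpha|}.\label{est-a}
\end{align}
\end{thm}

\begin{rem}
Theorem~1.1 of \cite{N22} gives \eqref{FIO} for $\ep(r)=r^{-\mu}$, at a fixed
$\la\notin\sigma_{\mathrm p}(H)$, with $a-1\in S^{-1}_{1,0}$. Theorem~\ref{thm-main} removes
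the power decay. It also says more when power decay holds: then
$a-1\in S^{-1-\mu}_{1,0}$, and the representation is valid and smooth in $\la$ across
embedded eigenvalues.
\end{rem}

For every rate which violates \eqref{dini}, the scattering matrix may fail to be defined.

\begin{thm}\label{thm-sharp}
Let $\ep$ be a rate with $\int_1^\infty\ep(r)\,dr/r=\infty$, and let $H_0=-\frac12\Delta$.
There is a uniformly elliptic self-adjoint differential operator $H=H_0+V$ with
$V\in S(\ep(\jap{x})\jap{\xi}^2,g)$ such that the limit $W_+$ in \eqref{W} exists for no
real measurable function $\phi$ and no $I\subset(0,\infty)$.
\end{thm}

Under power decay, \eqref{FIO} has a global, coordinate-free counterpart. We write $\Psi^l$
for the pseudodifferential operators on $\Sigma$ with symbols in $S^l_{1,0}$, and identify
$T_\xi^*\Sigma_\la$ with $v(\xi)^\perp$.

\begin{thm}\label{thm-log}
In Theorem~\ref{thm-main}, let $\ep(r)=r^{-\mu}$, $0<\mu<1$. For each $\la\in I$ there is a
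self-adjoint $P\in\Psi^{1-\mu}$ such that $S(\la)-e^{-iP}$ has a smooth kernel. If
$\mu'\leq2\mu$ and $\mu'<1$, the symbol of $P$ modulo $S^{1-\mu'}_{1,0}$ is
\[
P_0(y,\xi)=\int_{-\infty}^\infty\bigl(V(y+tv(\xi),\xi)-V(tv(\xi),\xi)\bigr)dt.
\]
\end{thm}

It is suggested in \cite[Remark~1.4]{N22} that the phase should govern the spectrum of
$S(\la)$. For the essential spectrum this is true in the whole Dini class.

\begin{thm}\label{thm-spec}
In Theorem~\ref{thm-main}, cover $\Sigma$ by the interiors of finitely many sets $\cK$, and
put $\theta=\psi-y\cdot\eta$ for each of them. Then $\sigma_{\mathrm{ess}}(S(\la))$ is the set
of all limits of $e^{-i\theta(y_j,\eta_j)}$, where $|y_j|\to\infty$ and the $\eta_j$ lie in
one of the sets $\cK$. If one of the functions $\theta$ is unbounded on $\re^n\times\cK$, this
set is the unit circle.
\end{thm}

\begin{cor}\label{cor-spec}
Let $H=-\frac12\Delta+V(x)$, where $V$ is real and
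$\pa^\alpha V=O(\jap{x}^{-\mu-|\alpha|})$ for some $\mu>0$ and all $\alpha$. Suppose that
$\jap{x}^{\gamma}V(x)$ is unbounded for some $\gamma<1$. Then for every $\la>0$ the spectrum
of $S(\la)$ is the unit circle.
\end{cor}

\begin{rem}
No homogeneity, sign or nondegeneracy condition is imposed in the corollary. It is false
for every $\gamma>1$, since a radial short-range potential gives a one-point essential
spectrum.
\end{rem}

Wave operators of the form \eqref{W} go back to H\"ormander \cite{H76}. Integral conditions
such as \eqref{dini} are those of Derezi\'nski and G\'erard \cite[Chapters~2 and~4]{DG}, who
use them to prove existence and completeness for Schr\"odinger operators. Thus for
potentials the first sentence of Theorem~\ref{thm-main}(i) is known. As far as we know, all
earlier descriptions of the singularities of $S(\la)$ require power decay. We refer to
\cite{MZ,N16} for short-range perturbations, to \cite{Va} for Coulomb-like ones, and to
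Isozaki and Kitada \cite{IK} for smoothness off the diagonal. Yafaev \cite{Y98,Y03} and Roux
and Yafaev \cite{RY} write the long-range scattering matrix as a pseudodifferential operator
with an oscillating amplitude. In \cite{Y98,RY} the spectrum is shown to fill the circle
under growth conditions on the phase, which hold for typical asymptotically homogeneous
potentials. The function $P_0$ already occurs there, and Weder and Yafaev \cite{WY} recover
homogeneous terms of $V$ from it by inverting the X-ray transform. The form \eqref{FIO} is
due to Nakamura \cite{N22}, who also constructed a logarithm for $\mu=1$, where $S(\la)$ is
itself pseudodifferential \cite{N20}. Ito and Skibsted \cite{IS} weaken the smoothness
instead of the decay, and obtain a strongly continuous $S(\la)$ for $C^2$ potentials with
power decay. We do not treat that class.

Our proof uses neither the Isozaki--Kitada modifiers nor the microlocal resolvent estimates
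on which \cite{N22} rests. We factorize $H-\la$ so that the stationary equation becomes an
evolution equation. This idea comes from the Agmon--H\"ormander theory
\cite[Chapter~XXX]{H}. Here we carry it out globally on $\Sigma$ and to infinite order, with
the variable dual to $p_0$ as the time. In the interaction picture, which \cite{N22} uses
for the classical flow, the generator is an integrable function of this time with values in
$\Psi^1$. This is where \eqref{dini} enters. Up to a smoothing operator, $S(\la)$ is the
propagator from $-\infty$ to $\infty$, and the constructions of Lax \cite{L} and Magnus
\cite{M} can be applied to it.

Section~\ref{sec-cl} contains the classical estimates, and Section~\ref{sec-ev} the
reduction to an evolution equation. Theorem~\ref{thm-main} is proved in
Section~\ref{sec-S}. Theorems~\ref{thm-log} and~\ref{thm-spec} and the corollary are proved
in Section~\ref{sec-sp}, and Theorem~\ref{thm-sharp} in the appendix. The pseudodifferential
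calculus and the method of stationary phase are used as in \cite[Chapter~XVIII, \S7.7]{H}.

\section{Classical mechanics at fixed energy}\label{sec-cl}

\subsection{The reduced Hamiltonian}

For a variable $x$ of any dimension we abbreviate
\[
\delta[x]=\delta(\jap{x}),\qquad e[x]=\ep(\jap{x})/\jap{x}.
\]
Since $\delta(r)=\int_1^\infty\ep(r\tau)\,d\tau/\tau$, the function $\delta$ is a rate with
the same $\nu$, and $\ep\leq\delta$. Hence
\begin{equation}\label{weights}
e[x]\geq c\jap{x}^{-2},\qquad\int_\re e[s,y]\,ds\leq C\delta[y],\qquad
\int_0^1\delta[\tau y]\,d\tau\leq C\delta[y].
\end{equation}

Choose bounded open intervals $I\Subset I_1\Subset I_2\Subset I_3$ such that $v\neq0$ on
$p_0^{-1}(\overline{I_3})$. The flow of $v/|v|^2$ identifies $p_0^{-1}(I_3)$ with
$M=I_3\times\Sigma$. We write $\xi=(E,\om)$, where $E=p_0(\xi)$, and define dual variables by
$x\cdot d\xi=s\,dE+y\cdot d\om$. Thus $s=x\cdot v/|v|^2$, and $y\in T^*_\om\Sigma$ represents
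the component of $x$ orthogonal to $v$.

For a weight $w$, we write $b\in S(w)$ if $\pa_x^\alpha b=O(w\jap{x}^{-|\alpha|})$ for all
$\alpha$, and the same bounds hold after any number of differentiations in the momentum and
in $\la$. The bounds are locally uniform in these last variables. For symbols on $T^*\Sigma$,
$y$ replaces $x$, and the bounds are uniform in the parameter $s$ if it is present.

To follow the dependence on $R$, put
\[
\delta_R[x]=\delta(R+|x|),\qquad
e_R[x]=\frac{\ep(R+|x|)}{R+|x|}+\frac{R\,\delta(R)}{(R+|x|)^2}.
\]
Over $M$ we have $V_R\in S(\delta_R)$ and $\pa_xV_R\in S(e_R)$, uniformly in $R\geq1$ and in
both systems of coordinates. Moreover,
\begin{equation}\label{small}
\jap{x}e_R[x]\leq2\delta(R),\qquad\int_\re e_R[s]\,ds\leq4\delta(R).
\end{equation}
For fixed $R$, the weights $\delta_R$ and $e_R$ are equivalent to $\delta$ and $e$.

\begin{lem}\label{lem-q}
For large $R$ and $\la\in I_2$ there are real symbols $q=q_\la(s,y,\om)$ and
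$c_\la(s,y,E,\om)\in[\frac12,2]$ such that
\[
p-\la=c_\la^{-2}\,(E-\la+q)\quad\text{over }M.
\]
Uniformly in $R$, both $q$ and $c_\la-1$ belong to $S(\delta_R)$ and have $x$-gradients in
$S(e_R)$. Also $q=0$ for $|(s,y)|\leq2$.
\end{lem}

\begin{proof}
Since $V_R$ and $\pa_EV_R$ are $O(\delta(R))$, the equation $q=V_R(s,y,\la-q,\om)$ has a
unique solution with $\la-q\in I_3$. The factorization holds with
\[
c_\la^{-2}=1+\int_0^1(\pa_EV_R)\bigl(s,y,\tau E+(1-\tau)(\la-q),\om\bigr)d\tau.
\]
Each first derivative of $q$ is the corresponding derivative of $V_R$ divided by
$1+\pa_EV_R$, evaluated at $E=\la-q$. The estimates follow by induction.
\end{proof}

Along an orbit of $p$ with energy $\la$ we have $ds/dt=c_\la^{-2}$. With $s$ as the
parameter, the equations of motion become (cf.\ \cite[\S45]{A})
\begin{equation}\label{red-flow}
dy/ds=\pa_\om q,\qquad d\om/ds=-\pa_yq.
\end{equation}

\subsection{Hamilton--Jacobi equations}

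\begin{lem}\label{lem-Phi}
For large $R$ the problem $\pa_s\Phi=q_\la(s,\pa_\om\Phi,\om)$, $\Phi|_{s=0}=0$, has a smooth
solution $\Phi=\Phi_\la(s,\om)$ on $\re\times\Sigma$. It vanishes for $|s|\leq1$, and
uniformly in $R$
\begin{equation}\label{est-Phi}
|\pa_s^j\pa_{\la,\om}^\beta\Phi|\leq C_{j\beta}\jap{s}^{1-j}\delta_R[s].
\end{equation}
\end{lem}

\begin{proof}
We solve \eqref{red-flow} in a chart with data $(0,\om_0)$ at $s=0$. With $y=\jap{s}Y$ the
equations read
\begin{align*}
Y(s)&=\jap{s}^{-1}\int_0^s\pa_\om q(r,\jap{r}Y(r),\om(r))\,dr,\\
\om(s)-\om_0&=-\int_0^s\pa_yq(r,\jap{r}Y(r),\om(r))\,dr.
\end{align*}
All derivatives in $(Y,\om,\la)$, including those of order zero, are $O(\delta(R))$ for the
first integrand and $O(e_R[r])$ for the second. So the right sides define a smooth map on a
fixed ball about $(0,\om_0)$ in the space of bounded continuous functions. By \eqref{small},
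this map and each of its Fr\'echet derivatives are $O(\delta(R))$. The contraction principle
gives a solution for which $Y$ and $\om-\om_0$ are $O(\delta(R))$, together with each
derivative in $(\om_0,\la)$, uniformly in $s$.

Hence $\om_0\mapsto\om(s)$ is a diffeomorphism of $\Sigma$, and the method of characteristics
gives $\Phi$ with $\pa_\om\Phi(s,\om(s))=y(s)$. In particular
$\pa_{\la,\om}^\beta\pa_\om\Phi=O(\jap{s})$. Inserting this into the equation gives
\eqref{est-Phi} for $j=1$. The case $j=0$ follows by integration, since
$\delta_R[\tau s]\leq\tau^{-\nu}\delta_R[s]$ for $0<\tau\leq1$. The cases $j\geq2$ follow by
differentiating the equation in $s$.
\end{proof}

\begin{lem}\label{lem-phi}
Let $R$ be large, $t\in\re$ and $(E,\om)\in I_1\times\Sigma$. The function
\[
\Xi(\sigma,\la)=(E-\la)\sigma+\la+t^{-1}\Phi_\la(t\sigma,\om),\qquad
(\sigma,\la)\in[\tfrac13,3]\times I_2,
\]
has exactly one critical point, and this point tends to $(1,E)$ as $|t|\to\infty$. The
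critical value $\phi(t,E,\om)$ of $t\,\Xi$ is a smooth solution of \eqref{HJ}.
\end{lem}

\begin{proof}
The last term of $\Xi$ vanishes for $|t|\leq1/3$, and is $O(\delta_R[t])$ with all its
derivatives in $(\sigma,\la,\om)$. The first assertion thus follows from the contraction
principle. Put $s=t\sigma$. At the critical point,
\[
\pa_t\phi=\la,\quad\pa_E\phi=s,\quad\pa_\om\phi=\pa_\om\Phi,\quad
E-\la+q_\la(s,\pa_\om\Phi,\om)=0.
\]
By Lemma~\ref{lem-q}, the last equation says $p(\pa_\xi\phi,\xi)=\la$.
\end{proof}

From now on $R$ is fixed, so large that these lemmas hold and $|\pa_\la\Phi|\leq|s|/4$.

\subsection{The scattering map and its generating function}\label{sub-ip}

If $(y,\om)$ solves \eqref{red-flow}, then $(y-\pa_\om\Phi(s,\om),\om)$ solves Hamilton's
equations for
\[
h(s,y,\om)=q(s,y+\pa_\om\Phi,\om)-q(s,\pa_\om\Phi,\om).
\]
We measure $h$ by the weight $\rho(s,y)=\int_0^1e[s,\tau y]\,d\tau$. For $|y'|\leq|y|$ it
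satisfies $\rho(s,y)\leq\rho(s,y')\leq(\jap{y}/\jap{y'})^2\rho(s,y)$, so it is a temperate
weight in $y$, uniformly in $s$. By \eqref{weights},
\begin{equation}\label{rho}
e[s,y]\leq\rho(s,y)\leq e[s]\in L^1(\re),\qquad\int_\re\rho(s,y)\,ds\leq C\delta[y].
\end{equation}

\begin{lem}\label{lem-h}
$\jap{s}^j\pa_s^jh\in S(\rho\jap{y})$ for every $j\geq0$.
\end{lem}

\begin{proof}
By \eqref{est-Phi}, $\jap{s,y+\pa_\om\Phi}\asymp\jap{s,y}$. For $\alpha\neq0$ the chain rule
gives
\[
|\pa_s^j\pa_y^\alpha\pa_{\la,\om}^\beta h|\leq C\jap{s}^{-j}e[s,y]\jap{s,y}^{1-|\alpha|}.
\]
For $\alpha=0$, use $h=y\cdot\int_0^1(\pa_yh)(s,\tau y,\om)\,d\tau$.
\end{proof}

Along the flow of $h$ we have $|dy/ds|\leq Ce[s]\jap{y}$ and $|d\om/ds|\leq Ce[s]$. Hence
$\jap{y}$ changes by a bounded factor only, and every orbit has limits at $s=\pm\infty$. Let
$\kappa^s$ be the flow from time $-\infty$ to time $s$. The \emph{classical scattering map}
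is $\kappa=\kappa_\la=\kappa^{+\infty}$.

On a shell $|y|\asymp r$ with $r$ large, we use the variables $(y/r,\om,\la)$. In these
variables each $C^N$-norm of the Hamilton field has integral $O(\delta(r))$ in $s$, by
Lemma~\ref{lem-h} and \eqref{rho}. Gronwall's inequality gives, uniformly in $s$,
\begin{equation}\label{near-id}
\kappa^s-\mathrm{id}=O(\delta(r))\quad\text{in each $C^N$-norm in the variables }(y/r,\om,\la).
\end{equation}

Let $\cK$ be as in Theorem~\ref{thm-main}. Choose a cut-off $\vartheta$ supported in the
chart and equal to $1$ near $\cK$, and put $h_1=\vartheta(\om)\chi(|y|/r_0)h$ on
$\re^n\times\re^n$.

\begin{lem}\label{lem-psi}
For large $r_0$ the problem
\[
\pa_s\psi=h_1(s,\pa_\eta\psi,\eta),\qquad\psi(-\infty,y,\eta)=y\cdot\eta,
\]
has a solution for $-\infty\leq s\leq\infty$, with $\psi-y\cdot\eta\in S(\delta[y]\jap{y})$,
$|\pa_\eta\psi-y|\leq\jap{y}/4$ and $\det\pa_y\pa_\eta\psi\geq1/2$. For large $|y|$ and $\eta$
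near $\cK$, it is independent of the cut-offs and
$\kappa^s(y,\pa_y\psi)=(\pa_\eta\psi,\eta)$.
\end{lem}

\begin{proof}
The flow of $h_1$ is the identity for $|y|\leq r_0$, and it satisfies \eqref{near-id} with
constants independent of $r_0$. So for each initial value $y$ the map
$\om(-\infty)\mapsto\om(s)$ is a diffeomorphism of $\re^n$, close to the identity in $C^1$.
The method of characteristics gives a solution $\psi$ which generates this flow, and
\eqref{near-id} yields $\pa_\eta\psi-y\in S(\delta[y]\jap{y})$ and the two inequalities. Then
$\pa_s\psi\in S(\rho\jap{y})$, and we integrate using \eqref{rho}. The characteristics
ending near $\cK$ with $|y|$ large stay in the region where $h_1=h$.
\end{proof}

The phase in Theorems~\ref{thm-main} and~\ref{thm-spec} is $\psi(+\infty,y,\eta)$.

\section{An evolution equation on the energy surface}\label{sec-ev}

\subsection{Factorization}

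We work in the momentum representation, where $x=i\pa_\xi$. Thus $\cH^k=\jap{x}^{-k}L^2$ is
a Sobolev space in $\xi$. Put $\cD^k=\jap{\xi}^{-m}\cH^k$. The index $\infty$ denotes the
intersection over $k$, and $-\infty$ the union. The embedding $\cD^{k+1}\subset\cH^k$ is
compact, and $H$ maps $\cD^k$ to $\cH^k$. For $k\geq1$, the commutator of $H$ with
$\jap{x}^k\jap{\tau x}^{-k}$ is bounded from $\cD^{k-1}$ to $L^2$, uniformly in
$0<\tau\leq1$. By induction,
\begin{equation}\label{res}
(H-i)^{-1}:\cH^k\to\cD^k,\qquad k=0,1,2,\dots
\end{equation}

We regard $M$ as an open subset both of $\re^d$ and of the cylinder $Z=\re_E\times\Sigma$.
Consider a family of operators, depending on $\la$, between two of the scales $\cH^k$,
$\cD^k$, $H^k(Z)$, $H^k(\Sigma)$. We call it \emph{negligible} if, for every $N$, it is a
$C^\infty$ family of bounded operators from index $-N$ to index $N$. The sign $\equiv$ means
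equality up to such a family. For example, $H\equiv p^W$ as operators from $\cD^k$ to $\cH^k$.

We recall two facts from \cite[\S\S18.1, 18.5]{H}. The Weyl symbol of an operator on
half-densities is invariant under changes of coordinates, up to terms two orders lower. To
the same accuracy, $b_1^Wb_2^Wb_1^W$ has the symbol $b_1^2b_2$. In both asymptotic
expansions, every term except the first contains an $x$-derivative of one of the symbols.
So for symbols in $S(1)$ with $x$-gradients in $S(e)$, both errors lie in
$S(e\jap{x}^{-1})$. The remainders in the expansions cause no difficulty, because
$e\geq c\jap{x}^{-2}$.

Fix a partition of unity $\sum\pi_j(\om)^2=1$ subordinate to convex charts of $\Sigma$, and
put $\Op(b)=\sum\pi_jb^W\pi_j$. Under the Fourier transform
$(2\pi)^{-1/2}\int e^{-isE}w(s)\,ds$, multiplication by $E$ becomes $D_s$. If $b$ is
independent of $E$, then $\Op(b)$ is defined on all of $Z$, and it acts on $w(s)$ as an
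operator on $\Sigma$ with parameter $s$.

Choose real $\chi_0,\chi_1\in C_0^\infty(I_3)$, regarded as functions of $E$, with $\chi_0=1$
near $\overline{I_2}$ and $\chi_1=1$ near the support of $\chi_0$.

\begin{lem}\label{lem-fact}
There are a real symbol $q^\sharp(s,y,\om)\in q+S(e\jap{x}^{-1})$ and a properly supported
operator $\tilde C$ on $M$ with symbol in $1+S(\delta)$, such that
\[
L=E-\la+Q,\qquad Q=\Op(q^\sharp),\qquad C=\tilde C\chi_1
\]
satisfy, for $\la\in I_2$,
\begin{gather}
C^*(H-\la)C\equiv\chi_1L\chi_1,\label{f1}\\
(H-\la)C=BL+K,\label{f2}\\
BC^*\chi_0+(H-\la)F\equiv1.\label{f3}
\end{gather}
Here $K$ is negligible, $B$ is a pseudodifferential operator of order $0$ with compactly
supported kernel in $M\times M$, and $F$ maps $\cH^k$ to $\cD^k$ for all $k$. All these
operators are smooth in $\la$. Furthermore, for $w\in H^{-\infty}(Z)$,
\begin{equation}\label{f4}
Lw\in H^\infty(Z)\ \Longrightarrow\
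L\chi_1w\in H^\infty(Z),\quad(1-\chi_0)Cw\in\cD^\infty.
\end{equation}
\end{lem}

\begin{proof}
We first arrange that $\tilde C^*(H-\la)\tilde C-L$ has a smooth kernel on $M\times M$,
working with properly supported representatives. Start with $\tilde C=\Op(c_\la)$ and
$q^\sharp=q$. By Lemma~\ref{lem-q} and the facts just recalled, the error has symbol in
$S(e\jap{x}^{-j})$ with $j=1$.

Suppose this is achieved for some $j\geq1$. The error is symmetric, so modulo
$S(e\jap{x}^{-j-1})$ it is $\Op(r)$ with $r$ real. Taylor's formula at $E=\la-q$ gives
\[
r=r'+2r''(E-\la+q),\qquad r'=r|_{E=\la-q},
\]
with real $r',r''\in S(e\jap{x}^{-j})$. Replace $\tilde C$ by $\tilde C(1-\Op(r''))$ and
$q^\sharp$ by $q^\sharp+r'$. The new error is in $S(e\jap{x}^{-j-1})$. Asymptotic summation
completes the construction and proves \eqref{f1}.

Since $q^\sharp\to0$ as $|x|\to\infty$, the operator $L$ is elliptic where $E\neq\la$. Hence
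$[Q,\chi_1]\equiv B_1L$ with $B_1$ of order $0$ and supported close to the support of
$\chi_1'$. Thus $L\chi_1\equiv(\chi_1+B_1)L$. This and elliptic regularity give \eqref{f4}.
Let $\tilde B$ be a properly supported parametrix of $\tilde C^*$, and put
$B=\tilde B(\chi_1+B_1)$. Then \eqref{f2} holds, and $BC^*\chi_0\equiv\chi_0$.

Finally, $|p-\la|\geq c\jap{\xi}^m$ on the support of $1-\chi_0(p_0)$ when $|x|$ is large.
The elliptic parametrix construction on $\re^d$ gives $F$, with symbol in
$S(\jap{\xi}^{-m},g)$, such that $(H-\la)F\equiv1-\chi_0$. This proves \eqref{f3}.
\end{proof}

\subsection{The propagator in the interaction picture}

In the variable $s$ we have $L=D_s-\la+Q(s)$, where $Q(s)$ is bounded and self-adjoint on
$L^2(\Sigma)$. The substitution $w=e^{i\la s-i\Phi}z$ turns $Lw=0$ into
\[
i\pa_sz=A(s)z,\qquad A(s)=e^{i\Phi}Q(s)e^{-i\Phi}-\pa_s\Phi.
\]
Let $U(s,s')=U_\la(s,s')$ be the unitary propagator of this equation.

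\begin{lem}\label{lem-U}
{\rm(i)} In each chart $A(s)$ has the Weyl symbol $h+h'$, where
$\jap{s}^j\pa_s^jh'\in S(\rho\jap{y}^{-1})$ for all $j$. Off the diagonal its kernel is smooth
and, with all derivatives, rapidly decreasing in $s$. In particular,
\begin{equation}\label{est-A}
\pa_s^j\pa_\la^lA(s)=O(\jap{s}^{-j}e[s])\quad\text{in }\Psi^1.
\end{equation}

{\rm(ii)} For all $k$ and $l$, the operators $\pa_\la^lU(s,s')$ are uniformly bounded from
$H^{k+l}(\Sigma)$ to $H^k(\Sigma)$. As $s$ or $s'$ tends to $\pm\infty$, they converge in norm
as operators from $H^{k+l+1}(\Sigma)$ to $H^k(\Sigma)$.
\end{lem}

\begin{proof}
(i) In a convex chart write $\Phi(s,\om)-\Phi(s,\om')=\Gamma\cdot(\om-\om')$, where $\Gamma$
is the mean of $\pa_\om\Phi$ over the segment. After the shift $y\mapsto y+\Gamma$, the $j$-th
term of $e^{i\Phi}Qe^{-i\Phi}$ has the amplitude
\[
\pi_j(\om)\pi_j(\om')\,q^\sharp\bigl(s,y+\Gamma,\tfrac{\om+\om'}2\bigr).
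\]
By \eqref{est-Phi}, its $y$-derivatives obey the bounds displayed in the proof of
Lemma~\ref{lem-h}. Integration by parts in $y$ gives the assertion off the diagonal. The
amplitude is symmetric in $(\om,\om')$, so the first-order term in the expansion of its Weyl
symbol vanishes. The later terms contain at least two $y$-derivatives, and hence lie in
$S(e[s,y]\jap{s,y}^{-1})$. So do the contributions of $q^\sharp-q$ and of changes of chart.
Each $s$-derivative gains a factor $\jap{s}^{-1}$. The leading terms add up to $h+\pa_s\Phi$.

(ii) Let $\Lambda=(1-\Delta_\Sigma)^{1/2}$. By \eqref{est-A}, the operator
$[\Lambda^k,A(s)]\Lambda^{-k}$ has norm $O(e[s])$, which is integrable. Gronwall's inequality
gives the bound for $l=0$. For $l\geq1$, iterate
$\pa_\la U(s,s')=-i\int_{s'}^sU(s,r)\,\pa_\la A(r)\,U(r,s')\,dr$. The derivatives of
$\pa_\la^lU$ in $s$ and $s'$ are then $O(e[s])$ and $O(e[s'])$ from $H^{k+l+1}$ to $H^k$,
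which gives the limits.
\end{proof}

We define the Poisson operators and the retarded and advanced inverses of $L$ by
\begin{align*}
\cP^\pm f(s)&=e^{i\la s-i\Phi(s)}U(s,\pm\infty)f,\\
\cG^\pm r(s)&=i\int_{\mp\infty}^se^{i\la s-i\Phi(s)}U(s,s')e^{-i\la s'+i\Phi(s')}r(s')\,ds'.
\end{align*}
Then $L\cP^\pm=0$, $L\cG^\pm=1$ and $(\cG^+)^*=\cG^-$. By Lemma~\ref{lem-U}, for all $N,l$
there is $N'$ such that $\cP^\pm$ is a $C^l$ family of operators from $H^{-N}(\Sigma)$ to
$H^{-N'}(Z)$. The integrand of $\cG^\pm$ contains the propagator of $Q(s)-\la$. Its $l$-th
derivative in $\la$ has norm $O(\jap{s-s'}^l)$ on $L^2(\Sigma)$, since the $\la$-derivatives
of $Q(s)$ are uniformly bounded. So $\cG^\pm$ is a $C^l$ family from $H^{l+2}(Z)$ to
$H^{-l-2}(Z)$. We also have
\begin{equation}\label{data}
\cP^-f_-+\cG^+r=\cP^+f_++\cG^-r\quad\text{if}\quad
f_+=U(\infty,-\infty)f_-+i(\cP^+)^*r.
\end{equation}

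\section{Wave operators and the scattering matrix}\label{sec-S}

\subsection{Large-time behavior of wave packets}

Let $u^0$, $f_-$ and $r$ be smooth compactly supported functions of $\la\in I_1$, with values
in $\cD^\infty$, $C^\infty(\Sigma)$ and $H^\infty(Z)$ respectively. We call
\[
u_\la=u^0_\la+Cw_\la,\qquad w_\la=\cP^-f_-(\la)+\cG^+r_\la,
\]
an \emph{admissible family with data $f_\pm$}, where $f_+$ is given by \eqref{data}. By
\eqref{data}, this notion is symmetric in the two signs. The data belong to
$C_0^\infty(I_1\times\Sigma)$, and we regard them as functions of $\xi$.

\begin{lem}\label{lem-packet}
For an admissible family, $u(t)=(2\pi)^{-1/2}\int e^{-it\la}u_\la\,d\la$ belongs to
$C^1(\re;\cD^0)$. As $t\to\pm\infty$, it tends weakly to zero and
$\|u(t)-e^{-i\phi(t)}f_\pm\|\to0$.
\end{lem}

\begin{proof}
We first treat $w[t]=(2\pi)^{-1/2}\int e^{-it\la}w_\la\,d\la$ in $L^2(Z)$. By \eqref{data},
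\begin{gather*}
w_\la=e^{i\la s-i\Phi}z+\chi(s)\cG^-r_\la+(1-\chi(s))\cG^+r_\la,\\
z=\chi(s)U(s,\infty)f_++(1-\chi(s))U(s,-\infty)f_-.
\end{gather*}
The terms containing $r_\la$ are continuous in $\la$ with values in $L^2(Z)$. By the
Riemann--Lebesgue lemma they contribute $o(1)$. By Lemma~\ref{lem-U}, $z(s,\la,\om)$ has
bounded derivatives in $(\la,\om)$. Moreover $z(t\sigma,\la,\om)\to f_\pm(\la,\om)$ as
$t\to\pm\infty$, with all derivatives in $(\sigma,\la,\om)$, for $\sigma\in[\frac13,3]$.

If $s/t\notin[\frac12,2]$, then $|s-t-\pa_\la\Phi|\geq c(|s|+|t|)$. Integrating by parts in
$\la$, we see that the contribution of $z$ is $O(\jap{s,t}^{-N})$ there. In particular $w[t]$
is continuous in $L^2(Z)$. For large $|t|$ we may therefore insert a factor $\chi_2(s/t)$,
where $\chi_2\in C_0^\infty((\frac13,3))$ equals $1$ on $[\frac12,2]$. Returning to the
variable $E$, we obtain
\[
\frac{|t|}{2\pi}\iint e^{-it\Xi(\sigma,\la)}\chi_2(\sigma)z(t\sigma,\la,\om)\,d\sigma\,d\la.
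\]
The phase $\Xi$ converges in $C^\infty$ to $(E-\la)\sigma+\la$, whose Hessian has determinant
$-1$ and signature $0$. By stationary phase and Lemma~\ref{lem-phi}, this expression equals
$e^{-i\phi(t,E,\om)}f_\pm(E,\om)+o(1)$, uniformly on $I_1\times\Sigma$. For $E\notin I_1$,
integration by parts in $\sigma$ bounds it by $C(|t|\jap{E})^{-1}$. Thus
$w[t]-e^{-i\phi(t)}f_\pm\to0$ in $L^2(Z)$. Since $w[t]$ is bounded and concentrated where
$|s|\geq|t|/2$, it tends weakly to zero.

The operators $C-\chi_1$ are compact and smooth in $\la$. On the support of the family we can
write them as $\int e^{-i\tau\la}\hat C(\tau)\,d\tau$, where the $\hat C(\tau)$ are compact
and their norms decrease rapidly. Then
\[
u(t)=\chi_1w[t]+\int\hat C(\tau)w[t+\tau]\,d\tau+(2\pi)^{-1/2}\int e^{-it\la}u^0_\la\,d\la.
\]
The second term tends to zero by dominated convergence, and so does the third by the
Riemann--Lebesgue lemma. The first two have fixed compact support in $\xi$, so $u(t)$ is
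continuous in $\cD^0$. Applying this to $\la u_\la$ shows that it is $C^1$.
\end{proof}

\begin{rem}\label{rem-same}
In \cite{N22}, $e^{-i\phi(t,D_x)}$ is replaced by $J_\pm e^{-itH_0}$. The modifier $J_\pm$ has
an amplitude tending to $1$ in the outgoing or incoming directions, and a phase $\psi_\pm$
with $p(x,\pa_x\psi_\pm(x,\eta))=p_0(\eta)$ and $\psi_\pm(0,\eta)=0$. By stationary phase in
$(x/t,\eta)$, the operator $J_\pm e^{-itH_0}$ is strongly asymptotic on $\Ran1_I(H_0)$ to
$e^{-i\tilde\phi(t,D_x)}$, where $\tilde\phi(t,\xi)$ is the critical value of
$x\cdot\xi+tp_0(\eta)-\psi_\pm(x,\eta)$. Take the orbit with $x(0)=0$ and asymptotic momentum
$\eta$. Along it $\pa_x\psi_\pm=\xi(t)$, and the $\eta$-derivative of the eikonal equation
gives $\pa_\eta\psi_\pm=tv(\eta)$. So $(x(t),\eta)$ is the critical point for $\xi=\xi(t)$, and
\[
\tilde\phi(t,\xi(t))=\int_0^t(p+x\cdot\dot\xi)\,dt'=\phi(t,\xi(t)).
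\]
The two definitions of $W_\pm$ therefore agree.
\end{rem}

\subsection{Outgoing solutions and completeness}

\begin{lem}\label{lem-inv}
Let $\la_0\in I$. The space $\cN=\{u\in\cD^\infty\mid Hu=\la_0u\}$ has finite dimension. If
$\cN=\{0\}$, then for $\la$ near $\la_0$ there are operators $\cX^\pm:\cH^k\to\cD^k$ and
$\cY^\pm:\cH^k\to H^k(Z)$, of class $C^{k-2}$ in $\la$ for every $k\geq2$, such that
\[
(H-\la)(\cX^\pm+C\cG^\pm\cY^\pm)=1\quad\text{on }\cH^2.
\]
\end{lem}

\begin{proof}
The two signs are treated alike, and we take the upper one. By \eqref{f2} and \eqref{f3},
\[
(H-\la)(F+C\cG^+C^*\chi_0)=1+T_0,\qquad T_0\equiv K\cG^+C^*\chi_0.
\]
Put $F_1=F-(H-i)^{-1}T_0$. Then
\begin{equation}\label{param}
(H-\la)(F_1+C\cG^+C^*\chi_0)=1+T,\qquad T=(\la-i)(H-i)^{-1}T_0.
\end{equation}
By \eqref{res}, $T=K_1+K_2\cG^+C^*\chi_0$, where $K_1$ and $K_2$ are negligible with values in
the scale $\cD^k$. In particular $T$ is compact on $\cH^2$. At $\la=\la_0$, the space $\cN$
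annihilates $\Ran(1+T)$, so its dimension is finite.

Let $\cN=\{0\}$ and $\la=\la_0$. We claim that
\begin{equation}\label{onto}
(1+T)\cH^2+(H-\la_0)\cD^\infty=\cH^2.
\end{equation}
The left side is closed, since it contains a closed subspace of finite codimension. Suppose
$u\in\cH^{-2}$ annihilates it. Then $(H-\la_0)u=0$ weakly, and $u=-T^*u$. By \eqref{f4}, the
second equation gives
\[
u=u^0+Cw,\qquad u^0\in\cH^\infty,\quad w=\cG^-r,\quad r\in H^\infty(Z).
\]
By \eqref{f2}, $(H-\la_0)Cw\in\cH^\infty$, and hence $(H-\la_0)u^0\in\cH^\infty$ weakly. Since
$\cD^\infty$ is a core of $H$, \eqref{res} shows that $u^0\in\cD^\infty$. Now expand
$\jap{u,(H-\la_0)u}=0$. The terms containing $u^0$ have a real sum, and the negligible error
in \eqref{f1} is symmetric. Therefore
\[
\operatorname{Im}\jap{w_1,Lw_1}=0,\qquad w_1=\chi_1w.
\]
Here $Lw_1\in H^\infty(Z)$ by \eqref{f4}. In the variable $s$, $w_1$ is the convolution of
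$w$ with a Schwartz function. So it is bounded in $L^2(\Sigma)$ and tends to zero as
$s\to+\infty$. Integrating
\[
\frac{d}{ds}\|w_1(s)\|^2=-2\operatorname{Im}\jap{w_1(s),(Lw_1)(s)},
\]
we find that it also tends to zero as $s\to-\infty$. Hence $w_1=\cG^+Lw_1=\cG^-Lw_1$. These
two formulas show that $w_1(s)$ decreases rapidly in $C^\infty(\Sigma)$ at both ends, that is,
$w_1\in H^\infty(Z)$. Thus $u=u^0+\tilde Cw_1\in\cN=\{0\}$, which proves \eqref{onto}.

The operator $1+T$ has index zero. By \eqref{onto}, we can add to $F_1$ a fixed finite rank
operator from $\cH^2$ to $\cD^\infty$ so that the new right side $1+T$ of \eqref{param} is
invertible on $\cH^2$ at $\la_0$, and hence near $\la_0$. Since $T$ maps $\cH^2$ to
$\cH^\infty$, the operator $1+T$ is then invertible on every $\cH^k$, $k\geq2$, with an
inverse of class $C^{k-2}$. We take $\cX^+=F_1(1+T)^{-1}$ and $\cY^+=C^*\chi_0(1+T)^{-1}$.
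\end{proof}

\begin{lem}\label{lem-S}
The limits \eqref{W} exist and have the range $1_I(H)\cH_c(H)$. The scattering matrix has a
strongly continuous unitary version on $I$, and
\[
S(\la)\equiv U_\la(\infty,-\infty).
\]
\end{lem}

\begin{proof}
It is enough to prove this on a small open interval $I_0\subset I_1$ about each
$\la_0\in I$. Suppose first that $\cN=\{0\}$, and that Lemma~\ref{lem-inv} holds on $I_0$. For
any admissible family,
\begin{equation}\label{cook}
\frac{d}{dt}e^{itH}u(t)=i(2\pi)^{-1/2}e^{itH}\int e^{-it\la}(H-\la)u_\la\,d\la.
\end{equation}
Given $f_-\in C_0^\infty(I_0\times\Sigma)$, put
\[
u_\la=\bigl(C\cP^--(\cX^++C\cG^+\cY^+)K\cP^-\bigr)f_-(\la).
\]
The operator $K\cP^-$ is negligible, so this family is admissible. By \eqref{f2},
$(H-\la)u_\la=0$. Its data are $f_-$ and $f_+(\la)=S(\la)f_-(\la)$, where we define
\begin{equation}\label{S-formula}
S(\la)=U(\infty,-\infty)-i(\cP^+)^*\cY^+K\cP^-.
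\end{equation}
The last term is negligible. By \eqref{cook} and Lemma~\ref{lem-packet}, the limits
$W_\pm f_\pm$ exist and both equal $u(0)$. By density, $W_-$ exists and is isometric on
$\Ran1_{I_0}(H_0)$. The same holds for $W_+$, by exchanging the signs. Multiplying $u_\la$ by
$e^{-i\tau\la}$ gives $e^{-i\tau H}W_\pm=W_\pm e^{-i\tau H_0}$. As $W_+f_+=W_-f_-$, the
operator \eqref{S-formula} is indeed the scattering matrix.

Next let $f_0\in\cH^\infty$ and $\varphi\in C_0^\infty(I_0)$. The family
$\varphi(\la)(\cX^++C\cG^+\cY^+)f_0$ is admissible with $f_-=0$. Integrating \eqref{cook} over
$\re$ gives $W_+f_+=i\sqrt{2\pi}\,\varphi(H)f_0$. Such vectors span a dense subspace of
$\Ran1_{I_0}(H)$. So $W_+$, and likewise $W_-$, maps $\Ran1_{I_0}(H_0)$ onto $\Ran1_{I_0}(H)$.
It follows that $S(\la)$ is unitary for almost every $\la$. By Lemma~\ref{lem-U}, $S(\la)f$
and $S(\la)^*f$ are continuous in $\la$ for smooth $f$. Hence $S(\la)$ is unitary for every
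$\la$, and strongly continuous.

If $\cN\neq\{0\}$, let $\Pi$ be the orthogonal projection onto $\cN$. Then $H'=H+\Pi$
satisfies our assumptions, with $V_1+\Pi$ in place of $V_1$. If $u\in\cD^\infty$ and
$H'u=\la_0u$, applying $\Pi$ gives $\Pi u=0$; so $u\in\cN$, and $u=0$. Thus the first case
applies to $H'$. The difference $e^{itH'}-e^{itH}$ is a bounded multiple of $\Pi$, and
$e^{-i\phi(t)}f$ tends weakly to zero by Lemma~\ref{lem-packet}. So $H$ and $H'$ have the same
wave operators. Finally, for small $I_0$ we have $1_{I_0}(H)=1_{I_0}(H')+\Pi$, and $H=H'$ is
absolutely continuous on $\Ran1_{I_0}(H')$.
\end{proof}

\subsection{The Fourier integral representation}

We now construct a parametrix for $U(s,-\infty)$. Let $\vartheta$, $h_1$ and $\psi(s,y,\eta)$
be as in Lemma~\ref{lem-psi}. Let $A_1(s)$ be the operator on $\re^n$ with Weyl symbol
$\vartheta(h+h')$. This symbol differs from $h_1$ by an element of $S(\rho\jap{y}^{-1})$. Put
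\[
X=(\pa_yh_1)(s,\pa_\eta\psi,\eta),\qquad\Theta=(\det\pa_y\pa_\eta\psi)^{1/2}.
\]
In this subsection all symbol estimates are uniform in $\eta\in\re^n$.

\begin{lem}\label{lem-wkb}
If $b(s,y,\eta)\in S(\jap{y}^{-j})$ and $A_1$ acts in $\eta$, then
\[
e^{i\psi}(i\pa_s-A_1)(e^{-i\psi}\Theta b)
=i\Theta\bigl((\pa_s-X\cdot\pa_\eta)b-\mathcal Rb\bigr),
\]
where the linear operator $\mathcal R$ maps $S(\jap{y}^{-j})$ to $S(\rho\jap{y}^{-j-1})$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the mean of $\pa_\eta\psi$ over the segment from $\eta'$ to $\eta$. Then
$\Gamma\in S(\jap{y})$ and $\jap{\Gamma}\asymp\jap{y}$. With $b_1=\Theta b$ we have
\[
e^{i\psi}h_1^W(e^{-i\psi}b_1)=(2\pi)^{-n}\iint e^{-iy'\cdot(\eta-\eta')}
h_1\bigl(s,y'+\Gamma,\tfrac{\eta+\eta'}2\bigr)b_1(\eta')\,d\eta'dy'.
\]
The asymptotic expansion of this integral is obtained by applying
$i^{|\alpha|}\pa_{y'}^\alpha\pa_{\eta'}^\alpha/\alpha!$ to the amplitude at $y'=0$,
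$\eta'=\eta$. The term with index $\alpha$ lies in $S(\rho\jap{y}^{1-j-|\alpha|})$. After
sufficiently many terms the remainder lies in $S(e[s]\jap{y}^{-j-3})$, which is contained in
$S(\rho\jap{y}^{-j-1})$. The terms with $|\alpha|\leq1$ add up to
\[
h_1(s,\pa_\eta\psi,\eta)b_1+i\bigl(X\cdot\pa_\eta+\tfrac12\Div_\eta X\bigr)b_1.
\]
By the same expansion, $A_1-h_1^W$ contributes an element of $S(\rho\jap{y}^{-j-1})$. The
first term above is cancelled by $(\pa_s\psi)b_1$. Differentiating the Hamilton--Jacobi
equation gives $(\pa_s-X\cdot\pa_\eta)\pa_y\psi=0$. So the Jacobian $\Theta^2$ of
$\eta\mapsto\pa_y\psi$ satisfies $\pa_s\Theta^2=\Div_\eta(\Theta^2X)$, which removes the
divergence term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Put $a_0=1$, and solve successively
\[
(\pa_s-X\cdot\pa_\eta)a_{j}=\mathcal Ra_{j-1},\qquad a_{j}|_{s=-\infty}=0,\qquad j\geq1,
\]
by integration along the curves $\pa_y\psi=\mathrm{const}$. By Lemma~\ref{lem-psi}, the
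substitution $\eta\mapsto\pa_y\psi$ and its inverse preserve our symbol classes. So
\eqref{rho} gives
\[
a_j\in S(\delta[y]\jap{y}^{-j}),\qquad\pa_sa_j\in S(\rho\jap{y}^{-j}),\qquad j\geq1.
\]
Form $a\sim1+\sum_{j\geq1}a_j$, using cut-offs which depend on $y$ only. Let $J(s)$ be the
operator \eqref{FIO} with the phase $\psi(s)$ and the amplitude $a(s)$. By
Lemma~\ref{lem-wkb}, $(i\pa_s-A_1)J(s)$ has a kernel which is $O(e[s])$ in $C^\infty$,
including the derivatives in $\la$. Since $\pa_y\psi-\eta\to0$ as $|y|\to\infty$, integration
by parts in $y$ shows that the kernel of $J(s)$ is smooth off the diagonal, uniformly in $s$.
For $f\in C_0^\infty$ we have $J(s)f\to f$ as $s\to-\infty$.

Choose cut-offs with $\vartheta_2=1$ near $\cK$, $\vartheta_1=1$ near the support of
$\vartheta_2$, and $\vartheta=1$ near the support of $\vartheta_1$. By the above and
Lemma~\ref{lem-U}(i), the operator $(i\pa_s-A(s))\vartheta_1J(s)\vartheta_2$ on $\Sigma$ has a
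kernel which is $O(e[s])$ in $C^\infty$. Duhamel's formula and Lemmas~\ref{lem-U}(ii)
and~\ref{lem-S} give
\[
S(\la)\vartheta_2\equiv U(\infty,-\infty)\vartheta_2\equiv\vartheta_1J(\infty)\vartheta_2.
\]
So the kernel of $S(\la)$ is smooth off the diagonal, which together with Lemma~\ref{lem-S}
proves (i). A smooth compactly supported kernel can be written as
$\int e^{iy\cdot\zeta}b(y,\eta)\,dy$ with $b$ of order $-\infty$. As $e^{i\psi}\Theta^{-1}b$ is
also of order $-\infty$, the negligible error can be absorbed into $a(\infty)$. This gives
\eqref{FIO} and \eqref{est-a}. The assertions on $\psi$ are contained in Lemma~\ref{lem-psi}.
\end{proof}

\section{Logarithm and spectrum of the scattering matrix}\label{sec-sp}

In this section $\la$ is fixed, and $S=S(\la)$.

\subsection{The logarithm}

\begin{proof}[Proof of Theorem~\ref{thm-log}]
Let $\cA^l$ consist of the continuous families, in $s$, of operators on $\Sigma$ with symbols
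in $S(\rho\jap{y}^l)$ and with kernels which are $O(e[s])$ in $C^\infty$ off the diagonal.
Then $A\in\cA^1$. By \eqref{rho}, integration from $-\infty$ to $s$ maps $\cA^l$ to bounded
families in $\Psi^{l-\mu}$. The commutator of an element of $\cA^l$ with a bounded family in
$\Psi^{l'}$ lies in $\cA^{l+l'-1}$.

We look for a symmetric $\dot P\in\cA^1$ such that $P(s)=\int_{-\infty}^s\dot P$ satisfies
\begin{equation}\label{magnus}
\dot P+\sum_{j\geq1}\frac{(-i\operatorname{ad}P)^j}{(j+1)!}\dot P\sim A.
\end{equation}
The $j$-th term is symmetric and lies in $\cA^{1-j\mu}$. Changing $\dot P$ by an element of
$\cA^l$, $l\leq1$, changes the sum over $j\geq1$ by an element of $\cA^{l-\mu}$. Successive
approximation from $\dot P=A$, followed by asymptotic summation, therefore solves
\eqref{magnus} with $\dot P-A\in\cA^{1-\mu}$.

A symmetric element of $\Psi^1$ is essentially self-adjoint, and its unitary group preserves
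the Sobolev spaces \cite[\S23.1]{H}. Thus $e^{-i\tau P(s)}$ is bounded on each $H^k(\Sigma)$,
uniformly in $s$ and $|\tau|\leq1$. On smooth functions,
\[
i\pa_se^{-iP}=\Bigl(\int_0^1e^{-i\tau P}\dot Pe^{i\tau P}d\tau\Bigr)e^{-iP}.
\]
By Taylor's formula in $\tau$, the integral equals the first $N$ terms on the left of
\eqref{magnus}, up to an operator of norm $O(e[s])$ from $H^k$ to $H^{k-1+N\mu}$. So
$(i\pa_s-A)e^{-iP}$ is $O(e[s])$ between any two Sobolev spaces. By Duhamel's formula and
Lemma~\ref{lem-S}, $S-e^{-iP(\infty)}$ has a smooth kernel.

Modulo $S^{1-2\mu}_{1,0}$, the symbol of $P(\infty)$ is $\int h\,ds$. Put
\[
b(s,y,\om)=q(s,y+\pa_\om\Phi,\om)-V(s,y,\la,\om).
\]
The equation $q=V_R(s,y,\la-q,\om)$ and \eqref{est-Phi} give
$\pa_y^\alpha\pa_\om^\beta b=O(\jap{s,y}^{-2\mu-|\alpha|})$. The function
$\int h\,ds-P_0=\int(b(s,y,\om)-b(s,0,\om))\,ds$ thus vanishes at $y=0$ and has $y$-gradient
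in $S^{-2\mu}_{1,0}$. Hence it belongs to $S^{1-\mu'}_{1,0}$.
\end{proof}

\subsection{The essential spectrum}

We need a version of Egorov's theorem.

\begin{lem}\label{lem-eg}
For each integer $k\geq1$, the operator $S^{-k}\Op(b)S^k-\Op(b\circ\kappa\circ\dots\circ\kappa)$,
with $k$ factors $\kappa$, is bounded from $H^{-1}(\Sigma)$ to $L^2(\Sigma)$, uniformly for
$b$ in bounded subsets of $S^0_{1,0}$.
\end{lem}

\begin{proof}
By \eqref{near-id}, the symbols $b_s=b\circ\kappa\circ(\kappa^s)^{-1}$ are bounded in
$S^0_{1,0}$. They are constant along the flow of $h$, so
$\pa_s\Op(b_s)+i[A(s),\Op(b_s)]=O(e[s])$ in $\Psi^{-1}$. Integrate the derivative of
$U(-\infty,s)\Op(b_s)U(s,-\infty)$ over $\re$ and use Lemma~\ref{lem-S}. This proves the case
$k=1$. The general case follows by iteration, since $S$ is bounded on $H^{-1}(\Sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-spec}]
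Let $\mathcal C$ be the set of limits in the statement. If some $\theta$ is unbounded, the
intermediate value theorem along rays in $y$ shows that $\mathcal C$ is the unit circle.
Otherwise, interpolation with \eqref{est-psi} on dyadic shells gives
\begin{equation}\label{bounded}
\theta\in S^\tau_{1,0}\quad\text{over the interior of $\cK$, for every }\tau>0.
\end{equation}
By \eqref{FIO}, $S$ is then a pseudodifferential operator with the local symbols
$e^{-i\theta}\Theta a\in S^0_{3/4,1/4}$, and $\Theta a\to1$ as $|y|\to\infty$. For
$\varsigma\notin\mathcal C$ the operator $S-\varsigma$ is elliptic, and hence Fredholm. In
both cases $\sigma_{\mathrm{ess}}(S)\subset\mathcal C$.

Conversely, let $z_j=(y_j,\eta_j)$, $r_j=|y_j|\to\infty$ and $e^{-i\theta(z_j)}\to\varsigma$.
By Lemma~\ref{lem-psi} we may assume that \eqref{FIO} holds on a neighborhood of $\cK$. Put
\[
\ell_j=\bigl(r_j^{1/2}\pa_y\theta(z_j),\,r_j^{-1/2}\pa_\eta\theta(z_j)\bigr),\qquad
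u_j(\eta)=r_j^{n/4}e^{-iy_j\cdot\eta}f\bigl(r_j^{1/2}(\eta-\eta_j)\bigr),
\]
where $f\in C_0^\infty(\re^n)$ and $\|f\|=1$. The unit vectors $u_j$ tend weakly to zero.
After passing to a subsequence, there are two cases.

\emph{Case 1: $\ell_j\to(\ell',\ell'')$.} In \eqref{FIO}, substitute $y=y_j+r_j^{1/2}y'$ and
$\eta=\eta_j+r_j^{-1/2}\eta'$. For fixed $(y',\eta')$, the estimate \eqref{est-psi} gives
$\theta=\theta(z_j)+\ell_j\cdot(y',\eta')+O(\delta(r_j))$. By dominated convergence,
\[
\jap{u_j,Su_j}\to\varsigma\jap{f,\mathcal Wf},\qquad
\mathcal Wf(\eta')=e^{-i\ell''\cdot\eta'}f(\eta'+\ell').
\]
Since $S$ and $\mathcal W$ are unitary, $\|(S-\varsigma)u_j\|\to\|(\mathcal W-1)f\|$. The
phase space translation $\mathcal W$ is either the identity or has the whole circle as its
spectrum. So this limit can be made arbitrarily small, and
$\varsigma\in\sigma_{\mathrm{ess}}(S)$.

\emph{Case 2: $|\ell_j|\to\infty$.} The same scaling gives $\|u_j\|_{H^{-1}}=O(r_j^{-1})$ and
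$\|(\Op(b)-b(z_j))u_j\|=O(r_j^{-1/2})$, uniformly for $b$ in bounded subsets of $S^0_{1,0}$.
Let $z_{j,k}$ be the image of $z_j$ under the $k$-th iterate of $\kappa$. We evaluate
$\jap{u_j,\Op(b)S^ku_j}$ by letting $\Op(b)$ act on either side. With Lemma~\ref{lem-eg}
this gives, for real $b$ and fixed $k\geq1$,
\begin{equation}\label{orth}
\bigl(b(z_{j,k})-b(z_j)\bigr)\jap{u_j,S^ku_j}=O(r_j^{-1/2}).
\end{equation}
We measure distances in the coordinates $(y/r_j,\eta)$. The map $\kappa$ moves the point
$(y_j,\pa_y\psi(z_j))$ by exactly $r_j^{-1/2}|\ell_j|$, and this point is within the same
distance of $z_j$. By \eqref{near-id}, $\kappa-\mathrm{id}$ has Lipschitz constant $o(1)$ near
$z_j$. Hence
\[
|z_{j,k}-z_j|=(k+o(1))\,r_j^{-1/2}|\ell_j|.
\]
Take for $b$ the coordinate functions, cut off to a ball of small fixed radius about $z_j$.
Then \eqref{orth} shows that $\jap{u_j,S^ku_j}\to0$ for every $k\geq1$. We conclude as in the
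Rokhlin tower argument of ergodic theory. For fixed $N$, the vectors
$N^{-1/2}\sum_{k=0}^{N-1}\varsigma^{-k}S^ku_j$ tend weakly to zero, their norms tend to $1$,
and their images under $S-\varsigma$ have norm at most $2N^{-1/2}$. As $N$ is arbitrary,
$\varsigma\in\sigma_{\mathrm{ess}}(S)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-spec}]
We may assume $\mu<1$. Suppose that $\sigma_{\mathrm{ess}}(S)$ is not the unit circle, so that
\eqref{bounded} holds. We show that
\begin{equation}\label{boot}
V\in S(\jap{x}^{-\mu})\ \Longrightarrow\
V\in S(\jap{x}^{-\mu'})\quad\text{for all }\mu'<\min(2\mu,1).
\end{equation}
Finitely many applications of \eqref{boot} then contradict the hypothesis on
$\jap{x}^\gamma V$.

Fix $0<\mu'<\min(2\mu,1)$. Consider an orbit $(x(t),\xi(t))$ of $p$ with energy $\la$, starting
at $(x_0,\xi_0)$ with $x_0\perp\xi_0$ and $|x_0|$ large. At the starting point $s=0$ and
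$\Phi=0$. By Subsection~\ref{sub-ip}, $|y-\pa_\om\Phi|\asymp|x_0|$ along the whole orbit, and
hence $|x(t)|\geq c(|x_0|+|t|)$. Since $\kappa$ changes $\om$ by $-\pa_y\theta$,
\eqref{bounded} gives
\[
\int_\re\nabla V(x(t))\,dt=\xi(-\infty)-\xi(\infty)=O(|x_0|^{-\mu'}).
\]
Newton's equation gives $|x(t)-x_0-t\xi_0|\leq C|t||x_0|^{-\mu}$. Replacing $x(t)$ by
$x_0+t\xi_0$ therefore changes the integral by $O(|x_0|^{-2\mu})$. It follows that, for all
$x\in\re^d$ and all unit vectors $\hat\xi$,
\[
\Bigl|\int_\re\nabla V(x+t\hat\xi)\,dt\Bigr|\leq C\jap{x-(x\cdot\hat\xi)\hat\xi}^{-\mu'}.
\]
We integrate over $\hat\xi$. Since $\mu'<1$, the right side gives $O(\jap{x}^{-\mu'})$. The
line integrals give $2|x|^{1-d}*\nabla V$. This is a nonzero constant multiple of
$(R_1V,\dots,R_dV)$, where the $R_j$ are the Riesz transforms. Indeed, the identity holds for
compactly supported $V$, and extends by truncation because $V\in L^\varrho$ for
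$\varrho>d/\mu$ and $\nabla V=O(\jap{x}^{-1-\mu})$.

The $R_j$ are bounded on $L^\varrho$ for $1<\varrho<\infty$, and $\sum R_j^2=-1$
\cite[Chapters~II and~III]{St}. Hence $V\in L^\varrho$ for every $\varrho>d/\mu'$. On a fixed
annulus the functions $V(r\,\cdot)$ are thus $O(r^{-d/\varrho})$ in $L^\varrho$, and they are
bounded in every $C^N$. By interpolation they are $O(r^{-\mu''})$ in every $C^N$, for each
$\mu''<\mu'$. This proves \eqref{boot}.
\end{proof}

\appendix

\section{Sharpness of the Dini condition}

We prove Theorem~\ref{thm-sharp}. The example is a metric perturbation, namely the flat
Laplacian in slowly twisted coordinates. Put
\[
\gamma(r)=\int_1^\infty\chi(r/r')\,\ep(r')\frac{dr'}{r'}.
\]
Then $\gamma$ is smooth, vanishes for $r\leq1$ and tends to infinity, and
$\gamma^{(j)}(r)=O(\ep(r)r^{-j})$ for $j\geq1$. Let $\Omega_\alpha$ be the rotation by the
angle $\alpha$ in the $(x_1,x_2)$-plane, and let $G(x)=\Omega_{\gamma(|x|)}x$. This map is a
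volume preserving diffeomorphism, so $\mathcal Tu=u\circ G$ is unitary. We set
\[
H=\mathcal TH_0\mathcal T^{-1}=\frac12\sum_{j,k}D_ja^{jk}(x)D_k,\qquad
(a^{jk})=({}^tG'\,G')^{-1}.
\]
The matrix $\Omega_{\gamma(|x|)}^{-1}G'(x)$ has determinant $1$ and differs from the identity
by a matrix with entries in $S(\ep(\jap{x}))$. Hence $H$ is uniformly elliptic, and $V=H-H_0$
has a symbol in the required class.

Suppose that $e^{itH}e^{-i\phi(t,D_x)}f$ converges as $t\to\infty$, and call the limit
$\mathcal Tu$. With $u_t=e^{-itH_0}u$, this means
$\|\mathcal Tu_t-e^{-i\phi(t,D_x)}f\|\to0$. Fourier multipliers commute with translations, so
for each $b\in\re^d$
\begin{equation}\label{char}
\int\overline{u_t(G(x))}\,u_t(G(x+b))\,dx\longrightarrow
\int e^{ib\cdot\xi}|\hat f(\xi)|^2d\xi.
\end{equation}
We compute the left side, first for $\hat u\in C_0^\infty(\re^d\setminus\{0\})$. Then $u_t$ and
$\nabla u_t$ are $O(t^{-d/2})$, and the $L^2$-norm of $u_t$ outside a shell $|x|\asymp t$ tends
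to zero. On this shell $G(x+b)=G(x)+\Omega_{\gamma(t)}b+O(\ep(t))$. So the left side of
\eqref{char} equals
\[
\int e^{ib\cdot\xi}\,|\hat u(\Omega_{\gamma(t)}\xi)|^2d\xi+o(1).
\]
By density, this holds for every $u\in L^2$. Now $\gamma(t)$ takes every value modulo $2\pi$ at
arbitrarily large times. Thus \eqref{char} implies $|\hat u\circ\Omega_\alpha|=|\hat f|$ for
all $\alpha$, and $|\hat f|$ is invariant under the rotations $\Omega_\alpha$. Since
$\Ran1_I(H_0)$ contains functions without this property, the strong limit does not exist.
\qed

\end{document}
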